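\documentclass[twocolumn,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Asymmetry and Ballistic Drift in Quantum Walks of $N$ Interacting Anyons in 1D Optical Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the continuous-time quantum walk of $N$ anyons with statistical angle $\theta$, hopping $J$, on-site interaction $U$ and nearest-neighbor interaction $V$. For every mirror-symmetric Fock state with $N\geq2$, the two-body correlation in position space is shown to stay symmetric if and only if $\sin\theta=0$ or $U=V=0$. For two anyons the long-time drift is obtained exactly. If they start on adjacent sites and $V=0$, it has the sign of $U\sin\theta$ at every coupling. Our main result is that the drift survives at infinite time for any particle number. For $V=0$ and large $|U|$, the center of mass of $N$ anyons released from distinct sites moves with velocity $4J^2M\sin\theta/(NU)+o(1/U)$, where $M$ is the number of initially adjacent pairs. The proof requires neither integrability nor asymptotic completeness of the $N$-body problem.
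\end{abstract}

\maketitle

\section{INTRODUCTION}

In low dimensions the exchange of two identical particles may multiply the wave function by a phase other than $\pm1$ \cite{Leinaas,Wilczek}. On a one-dimensional (1D) lattice such anyons are equivalent to bosons whose hopping phase depends on the site occupation \cite{Keilmann}. The resulting anyon-Hubbard model has now been realized with pairs of ultracold atoms \cite{Kwan,Bakkali}.

Quantum walks give direct access to this phase. Wang, Wang and Zhang \cite{Wang} found numerically, on 21 sites, that two interacting anyons develop spatially asymmetric correlations, and the asymmetric transport was later observed \cite{Kwan}. Liu \emph{et al.} \cite{Liu} derived sufficient conditions for a symmetric expansion of many anyons. They traced the asymmetry to the interference of consecutive orders in time and simulated it for four particles. The two-body spectrum is known exactly \cite{Cardarelli,Zhang,Kwan}. Recent work addresses three- and four-body bound states and their expansion \cite{Tesfaye}, impurities in multicomponent gases \cite{Basak}, and hard-core anyons at infinite temperature \cite{Sticlet}. Beyond two particles the model is not expected to be integrable \cite{Bonkhoff}. To our knowledge, the evidence for asymmetric expansion with $N\geq3$ has therefore been limited to finite times, and it has not been shown whether a net velocity remains.

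In this work we prove that it does, for every $N$ at strong coupling, and we compute it. We also determine exactly when the position correlation is asymmetric, and we fix the direction of the two-anyon drift at every on-site coupling.

The paper is organized as follows. Sec.~II sets up the model. The criterion for asymmetry is proved in Sec.~III. The drift of two anyons is calculated in Sec.~IV, and that of $N$ anyons in Sec.~V. Sec.~VI contains the conclusions.

\section{MODEL AND METHOD}

We take the model of Ref.~\cite{Wang} on the infinite lattice, with $N\geq2$ particles and $\theta=\chi\pi$. After the fractional Jordan-Wigner transformation $a_l=b_l\exp(-i\theta\sum_{j<l}n_j)$, the Hamiltonian is $H=H_1+W$ with
\begin{align}
H_1&=-J\sum_l\left(b_l^\dagger e^{-i\theta n_l}b_{l+1}+h.c.\right),\nonumber\\
W&=\sum_l\left[\frac U2n_l(n_l-1)+Vn_ln_{l+1}\right].
\end{align}
We set $\hbar=J=1$. Fock states are labeled by ordered configurations $x=(x_1\leq\dots\leq x_N)$, and the differences $x_{i+1}-x_i$ are called gaps. A hop replaces $x$ by $x\pm e_i$, where $e_i$ is a unit vector. The norm of $H_1$ is bounded by a constant depending only on $N$.

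The walk starts from a Fock state $\psi=|\xi\rangle$. We study the correlation $\Gamma_{qr}(t)=\langle a_q^\dagger a_r^\dagger a_ra_q\rangle_t$, which equals $\langle n_qn_r\rangle_t$ for $q\neq r$, and the drift
\begin{equation}
\mathcal D(t)=\frac{\langle X\rangle_t-\langle X\rangle_0}{t},\qquad X=\sum_lln_l .
\end{equation}
Thus $\mathcal D/N$ is the mean velocity of the center of mass. Since $\sum_{qr}q\Gamma_{qr}=(N-1)\langle X\rangle$, the drift measures the first moment of the correlation.

We need two known symmetry relations \cite{Lange,Liu}. A lattice reflection $l\to\bar l$, followed by the gauge transformation $\exp[\frac i2\theta\sum_ln_l(n_l-1)]$, sends $H(\theta)$ to $H(-\theta)$. Complex conjugation combined with $b_l\to(-1)^lb_l$ sends $H(\theta,U,V)$ to $-H(-\theta,-U,-V)$. Hence
\begin{align}
\Gamma_{\bar q\bar r}(\theta,U,V)&=\Gamma_{qr}(-\theta,U,V),\label{s1}\\
\Gamma_{qr}(\theta,U,V)&=\Gamma_{qr}(-\theta,-U,-V),\label{s2}
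\end{align}
where Eq.~(\ref{s1}) assumes that $\xi$ is invariant under the reflection.

\section{Correlation of $N$ interacting anyons}

\textbf{Theorem 1.} \emph{Let $\xi$ be any mirror-symmetric Fock state with $N\geq2$. Then $\Gamma_{qr}(t)=\Gamma_{\bar q\bar r}(t)$ for all $q,r,t$ if and only if $\sin\theta=0$ or $U=V=0$. In all other cases the correlation is asymmetric except at isolated times.}

Sufficiency follows from Eqs.~(\ref{s1}) and (\ref{s2}), as in Ref.~\cite{Liu}. For necessity we use the short-time interference identified there. The task is to exclude cancellations for every state and every pair $(U,V)$.

Put $R=\xi_N$, $y=\xi_{N-1}$ and $d=R-y$, and first assume $d\geq1$. Fix $s\geq1$. Among the configurations with both $R$ and $R+s$ occupied, the unique one closest to $\xi$ is $x^s=(\xi_1,\dots,\xi_{N-2},R,R+s)$. It is reached in $L=d+s$ hops along $\mathcal N=\binom{d+s}{s}$ paths. Exactly one of them, $\gamma_*$, passes through a double occupancy of $R$. Its amplitude is $2e^{i\theta}$ times the common amplitude of the others.

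Let $\mathcal E(\gamma)$ be the sum of $W$ over the $L+1$ configurations of a path. Up to a constant nonzero factor,
\begin{equation}
\langle x^s|e^{-iHt}|\xi\rangle\propto t^L\left[\alpha-\frac{it\beta}{L+1}+O(t^2)\right],
\end{equation}
where $\alpha=\mathcal N-1+2e^{i\theta}$ and $\beta=\sum_{\gamma\neq\gamma_*}\mathcal E(\gamma)+2e^{i\theta}\mathcal E(\gamma_*)$. It follows that $\mathrm{Im}(\alpha^*\beta)=2\mathcal NZ_s\sin\theta$, where $Z_s$ is $\mathcal E(\gamma_*)$ minus the mean of $\mathcal E$ over all $\mathcal N$ paths. Other configurations enter $\Gamma_{R,R+s}$ only at order $t^{2L+2}$. Therefore
\begin{align}
&\Gamma_{R,R+s}(\theta)-\Gamma_{R,R+s}(-\theta)\nonumber\\
&\qquad=C_sZ_s\sin\theta\;t^{2L+1}+O(t^{2L+2}),\label{odd}
\end{align}
with $C_s>0$.

The $N-2$ particles at rest create a potential $\phi_0$ at $y$, a potential $\phi_1$ at $y+1$, and none further right. Here $\phi_1$ is a multiple of $V$. By the Vandermonde identity, particle $N-1$ spends on average $1+s/(d+1)$ configurations on each of its sites, and particle $N$ spends $1+d/(s+1)$. The two configurations in which these particles are adjacent lie on $s+1$ and $d+1$ paths, respectively, and both lie on $\gamma_*$. For $d\geq2$ this gives
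\begin{equation}
Z_s=U+2V-\frac{U+(d+s+2)V}{\mathcal N}-\frac{s(\phi_0+\phi_1)}{d+1},
\end{equation}
and for $d=1$ it gives
\begin{equation}
Z_s=\frac{(U+\phi_1)s+V(s-1)}{s+1}+\frac s2(\phi_1-\phi_0).
\end{equation}

Suppose that $Z_s=0$ for all $s$. The term growing linearly in $s$ must then vanish. For $d\geq2$ the limit $s\to\infty$ gives $U+2V=0$, so $U+(d+s+2)V=0$ for all $s$. For $d=1$ we have $(U+\phi_1+V)s=V$ for all $s$. In both cases $V=0$, and then $U=0$.

If $d=0$, we use $\Gamma_{R+1,R+1+s}$ instead. Every shortest path begins with the same hop of particle $N$, after which the calculation for $d=1$ applies.

Thus Eq.~(\ref{odd}) is nonzero for some $s$ whenever $\sin\theta\neq0$ and $(U,V)\neq(0,0)$. By Eq.~(\ref{s1}) the correlation is then asymmetric. It is an entire function of $t$, so the exceptional times are isolated. This proves Theorem 1. In particular, no choice of $V$ can compensate the asymmetry caused by $U$.

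\section{Drift of two interacting anyons}

We use the standard reduction of the two-body problem \cite{Valiente,Cardarelli,Zhang}. At total momentum $K$ we write the wave function as $e^{iK(x_1+x_2)/2}u_r$ with $r=x_2-x_1$, and include an extra factor $e^{-i\theta/2}$ at $r=0$. Then $H$ becomes a Jacobi matrix $H_K$ with diagonal $(U,V,0,\dots)$ and off-diagonal $(-c_0,-c,-c,\dots)$, where
\begin{equation}
c=2\cos\frac K2,\qquad c_0=2\sqrt2\cos\frac{K-\theta}{2}.
\end{equation}

For $cc_0\neq0$ the spectrum consists of the absolutely continuous band $[-2|c|,2|c|]$ and finitely many simple bound states. These have $u_r\propto(-z)^{r-1}$ for $r\geq1$, with $|z|<1$. In terms of $\lambda=c/z$,
\begin{equation}
E_b=\lambda+\frac{c^2}{\lambda},\qquad(E_b-U)(\lambda-V)=c_0^2 .\label{bs}
\end{equation}
Their weights $w_b(r)=|u_r|^2$ are given by
\begin{equation}
w_b(1)=\left[\frac{c_0^2}{(E_b-U)^2}+\frac1{1-z^2}\right]^{-1},\label{wt}
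\end{equation}
together with $w_b(r)=z^{2r-2}w_b(1)$ for $r\geq1$ and $w_b(0)=c_0^2w_b(1)/(E_b-U)^2$.

\textbf{Theorem 2.} \emph{For two anyons initially at distance $d$, and for all $\theta,U,V$, the limit $\mathcal D_d=\lim_{t\to\infty}\mathcal D(t)$ exists and equals}
\begin{equation}
\mathcal D_d=\frac1\pi\,\mathrm{P}\!\!\int_{-\pi}^{\pi}\!dK\sum_bw_b(d)\left[E_b'+\frac{E_b}{2}\tan\frac K2\right],\label{drift}
\end{equation}
\emph{where the principal value is taken at $K=\pm\pi$. For $V=0$, the drift $\mathcal D_1$ has the sign of $U\sin\theta$ and vanishes only if $U\sin\theta=0$.}

The velocity $i[H,X]$ acts at fixed $K$ as $2\partial_KH_K$, which is bounded uniformly in $K$. We average it in time at fixed $K$, as in Ref.~\cite{Asch}. The operator $\partial_KH_K-(c'/c)H_K$ has finite rank, so its time average vanishes on the continuous subspace. On a bound state the average of $\partial_KH_K$ is $E_b'$. The limit at fixed $K$ is therefore
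\begin{equation}
\frac{2c'}{c}\Big[\langle H_K\rangle-\sum_bw_bE_b\Big]+2\sum_bw_bE_b' .
\end{equation}
We integrate with $dK/2\pi$ by dominated convergence. The initial energy $\langle H_K\rangle$ is independent of $K$ and $c'/c$ is odd, so that term drops out. This proves Eq.~(\ref{drift}).

For the sign, Eqs.~(\ref{s1}) and (\ref{s2}) allow us to assume $U>0$ and $0<\theta<\pi$. Define $\tau=\tan(K/2)$, $Y=1/z$, and
\begin{align}
p&=\frac{c_0^2}{c^2}=2\Big(\cos\frac\theta2+\tau\sin\frac\theta2\Big)^2,\nonumber\\
\nu&=\frac Uc=\frac U2\sqrt{1+\tau^2}.\label{curve}
\end{align}
At $V=0$, Eq.~(\ref{bs}) reads $Y^2-\nu Y+1=p$. Its roots are $Y_\pm=(\nu\pm\sigma)/2$ with $\sigma=\sqrt{\nu^2+4p-4}$, and a root is a bound state if $|Y|>1$. Eq.~(\ref{wt}) becomes $w_b(1)=p(Y^2-1)/[Y^3(2Y-\nu)]$.

The integrand of Eq.~(\ref{drift}) is $\sum_bw_bc\,d(Y+1/Y)$. Hence $\mathcal D_1=(U/\pi)\int\omega$ along the curve (\ref{curve}), where
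\begin{equation}
\omega=\sum_\pm\left[\frac{F_1(Y_\pm)}{\nu}-\frac{F_2(Y_\pm)}{2Y_\pm-\nu}\right]dY_\pm .
\end{equation}
Here $F_1=\frac12(1-Y^{-2})^2(1+Y^{-2})$ and $F_2=\frac12(1-Y^{-2})^3$ for $|Y|>1$, and both are zero otherwise.

We regard $\omega$ as a one-form on the $(p,\nu)$ plane. Since $d\nu\wedge dY_\pm=\pm d\nu\wedge dp/\sigma$, we obtain $d\omega=\mathcal B\,dp\wedge d\nu$ with
\begin{equation}
\mathcal B=\frac{F_1(Y_+)-F_1(Y_-)}{\sigma\nu^2}+\frac{F_2(Y_+)-F_2(Y_-)}{\sigma^3}.
\end{equation}
Both $F_1$ and $F_2$ increase strictly with $|Y|>1$, and $Y_+>|Y_-|$ because $\nu>0$. Thus $\mathcal B\geq0$, with strict inequality wherever $Y_+>1$.

As $\tau$ increases, the curve comes in from $p=\infty$ along $\nu_-(p)$, touches $p=0$, and goes out along $\nu_+(p)$, where
\begin{equation}
\nu_\pm=\frac U2\left[1+\frac{\big(\sqrt{p/2}\mp\cos\frac\theta2\big)^2}{\sin^2\frac\theta2}\right]^{1/2}.
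\end{equation}
Since $\nu_+<\nu_-$, it runs counterclockwise. We cut it at $|\tau|=\Lambda$ and close it by a segment of constant $\nu$. This segment has length $O(\Lambda)$ and carries $|\omega|\leq2|dp|/(\nu\sigma)$, so it contributes $O(1/\Lambda)$.

The form $\omega$ is $C^1$ for $p>0$. It is also bounded near $p=0$, because $\sigma>Y_+-1$ whenever $Y_+>1$. Green's theorem therefore gives
\begin{equation}
\mathcal D_1=\frac U\pi\int_0^\infty dp\int_{\nu_+(p)}^{\nu_-(p)}\mathcal B\,d\nu>0,
\end{equation}
which completes the proof of Theorem 2.

We shall also need the strong-coupling limit. Let $V=0$, fix $0<\theta<\pi$, and put $\eta=1/|U|$. Eq.~(\ref{bs}) is $\lambda^2-U\lambda=c_0^2-c^2$, and it has two branches.

The \emph{deep} branch has $\lambda=U+O(\eta)$ and $w_b(d)=\delta_{d1}c_0^2/U^2+O(\eta^4)$ for $d\geq1$. These estimates also hold for the $K$ derivatives. Its contribution to Eq.~(\ref{drift}) is $\delta_{d1}(2\pi U)^{-1}\,\mathrm P\!\int c_0^2\tan(K/2)\,dK+O(\eta^3)$, and the integral equals $8\pi\sin\theta$.

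The \emph{shallow} branch has $\lambda=-(c_0^2-c^2)[1+O(\eta^2)]/U$. It is bound only in a window of width $O(\eta)$ around $K=\pi$. There $z$ and $E_b/\eta$ are smooth functions of $(K-\pi)/\eta$ with bounded derivatives, and $z$ runs monotonically through $(-1,1)$ with $dK/dz=O(\eta)$. Up to a sign, the contribution of this branch is $\pi^{-1}\mathrm P\!\int_{-1}^1\lambda w_b(1-z^2)\,dz/z$. Since $d\lambda/dz=O(\eta^2)$, the part of $\lambda w_b$ that is odd in $z$ is $O(\eta^2|z|)$. The even part does not contribute. Hence
\begin{equation}
\mathcal D_d=\frac{4\sin\theta}{U}\,\delta_{d1}+O(\eta^2),\qquad d\geq1.\label{large}
\end{equation}

\section{Drift of $N$ strongly interacting anyons}

\textbf{Theorem 3.} \emph{Let $V=0$. Fix $0<\theta<\pi$ and distinct initial sites $\xi_1<\dots<\xi_N$, and let $M$ be the number of gaps of $\xi$ equal to one. Then, as $|U|\to\infty$,}
\begin{equation}
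\limsup_{t\to\infty}\left|\mathcal D(t)-\frac{4J^2M\sin\theta}{U}\right|=o\!\left(\frac1{|U|}\right).\label{main}
\end{equation}

The limit in time is taken first. The strong-coupling expansion \cite{Lange2,Basak} suggests the scale $\sin\theta/U$, but it is not uniform in time. Near $K=\pi$ the relative hopping $c$ vanishes, and pairs bind with a probability of the same order as the drift. We therefore construct trial states that treat two-body collisions exactly, and show that they exhaust $\psi$ up to a weight $o(\eta)$. The ingredients are an approximate Bethe ansatz \cite{Choy,Vanderstraeten}, Cook's method \cite{Cook} and a smoothing estimate of Kato type \cite{Kato}.

Below, constants may depend on $\theta$, $N$ and $\xi$ but not on $U$. We write $\ell=\ln(1/\eta)$ and $v(k)=2\sin k$. Each momentum integral includes a factor $1/2\pi$.

For a pair $p=\{m,n\}$ of momentum labels, define
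\begin{align}
\Delta_p&=v(k_m)-v(k_n),\nonumber\\
\mu_p&=\min\Big\{1,\;\eta\big/\big|\cos\tfrac{k_m+k_n}{2}\big|\Big\},
\end{align}
and put $\mu=\sum_p\mu_p$. Integration over either momentum of $p$ gives $\int\mu_p\leq C\eta\ell$ and $\int\mu_p^2\leq C\eta$. The product formula for a difference of sines shows that $\{|\Delta_p|<h\}$ has measure $O(h|\ln h|)$ and that $\int_{|\Delta_p|>h}|\Delta_p|^{-1}=O(\ln^2h)$. For any number $v_0$, the set $\{k:|v(k)-v_0|<h\}$ has measure $O(\sqrt h)$.

\medskip\noindent\emph{Free channel.} For two momenta $k,k'$ put $K=k+k'$ and $g=-c_0^2/(U+2\cos k+2\cos k')$. Let $s(k,k')=1$ if $v(k)<v(k')$, and otherwise let
\begin{equation}
s(k,k')=\frac{1+e^{iK}+ge^{ik}}{1+e^{iK}+ge^{ik'}}.\label{sfac}
\end{equation}
The denominator has modulus at least $|v(k)-v(k')|/2$. Moreover $|s|=1$ and $|s-1|\leq2|g/c|$, so $|s-1|\leq C\mu_p$.

On the domain $v(k_1)<\dots<v(k_N)$ we set
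\begin{align}
f(x)&=\sum_P\mathrm{sgn}(P)A_Pe^{ik_P\cdot x},\nonumber\\
A_P&=\prod_{i<j}s(k_{Pi},k_{Pj}),
\end{align}
where $P$ runs over permutations. The energy is $E=-2\sum_n\cos k_n$ and the total velocity is $\mathsf v=\sum_nv(k_n)$.

The trial function $\Psi(x)$ equals $f(x)$ if no gap of $x$ is zero. If the only zero gap is $x_i=x_{i+1}$, we multiply each term of $f$ by
\begin{equation}
\frac{\sqrt2\,(e^{ik'-i\theta}+e^{-ik})}{U+2\cos k+2\cos k'},\label{dbl}
\end{equation}
with $k=k_{Pi}$ and $k'=k_{P(i+1)}$. On all other configurations $\Psi=0$.

Consider the residual $\mathcal R=(H-E)\Psi$. There are three cases.

(i) If no gap is zero, only adjacent particles $i,i+1$ can contribute. In the term $P$ they leave the factor $(1+e^{iK}+ge^{ik'})e^{ik_P\cdot(x-e_{i+1})}$. By Eq.~(\ref{sfac}) this cancels against the term with $Pi$ and $P(i+1)$ exchanged. Hence $\mathcal R(x)=0$.

(ii) If one gap is zero and all others are at least two, Eq.~(\ref{dbl}) makes $\mathcal R(x)$ vanish term by term.

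(iii) In the remaining case $x$ has a multiple occupancy and at least two gaps not exceeding one. Then
\begin{equation}
\mathcal R(x)=\sum_Pq_Pe^{ik_P\cdot x},\qquad|q_P|\leq C\mu,\label{res}
\end{equation}
where $q_P$ depends on $x$ only through the numbers $\min(x_{j+1}-x_j,2)$.

To see the bound in Eq.~(\ref{res}), note that $\Psi=O(\eta)$ on multiply occupied configurations and that $\eta\leq\mu$. Terms of order one occur only if $x$ has exactly one zero gap. They come from the hops that break up this double occupancy and from
\begin{equation}
U\Psi(x)=\sqrt2\left[e^{-i\theta}f(x+e_{i+1})+f(x-e_i)\right]+O(\eta).
\end{equation}
Each term in the bracket is canceled by the corresponding hop unless the neighboring site is occupied. In that case $f$ is evaluated at two equal coordinates. The Slater determinant vanishes there, so $A_P$ can be replaced by $A_P-1=O(\mu)$.

\medskip\noindent\emph{Bound channel.} Let $\beta_K(y,y')$ be the normalized shallow bound state of Sec.~IV. Take further momenta with $v(k_3)<\dots<v(k_N)$, and put $E=E_b-2\sum_n\cos k_n$ and $\mathsf v=2E_b'+\sum_nv(k_n)$. If no gap is zero, we set
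\begin{equation}
\Psi(x)=\sum_{i<j}(-1)^{i+j+1}\beta_K(x_i,x_j)\,\mathcal S_{ij}(x),\label{bound}
\end{equation}
where $\mathcal S_{ij}(x)=\det[e^{ik_mx_n}]_{m\geq3,\,n\neq i,j}$. If exactly one gap is zero, we keep only the term belonging to that pair. Otherwise $\Psi=0$.

On configurations without zero gaps the residual again vanishes. Indeed, hops between such configurations are those of free fermions and act separately on the two factors of the antisymmetrized product (\ref{bound}). The hops to doubly occupied configurations complete the two-body equation for $\beta_K$.

Now let $x$ have one doubly occupied site $l$. The two-body equation cancels all terms in which $\beta_K$ describes the two particles from $l$, unless a third particle is next to $l$. In every term that remains, here or on other multiply occupied configurations, one plane-wave coordinate lies within two sites of another coordinate. The coefficients of these terms are bounded, since $U\beta_K(l,l)=O(1)$.

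\medskip\noindent\emph{Decay of the residuals.} We introduce smooth cutoffs $0\leq\zeta\leq1$ in both channels.

In the free channel put $h=\eta^{21/20}$ and $\delta=\eta^{7/10}$. Let $\zeta_f$ vanish if some $|\Delta_p|<h$, or if two different pairs both have $|\Delta_p|<\delta$. Let it equal one if neither condition holds with $2h$ and $2\delta$. Its $n$th derivatives can be taken to be $O(h^{-n})$, like those of $s$ on its support. The set where $\zeta_f\neq1$ has measure $O(h\ell+\delta^{3/2}\ell)=o(\eta)$.

In the bound channel fix a small $\epsilon>0$. Let $\zeta_b$ vanish if $|z|>1-\epsilon$, or if two of the velocities $E_b',v(k_3),\dots,v(k_N)$ differ by less than $\epsilon$. Let it equal one if neither condition holds with $2\epsilon$. This removes a measure $O(\eta\sqrt\epsilon)$. From now on, $o(\cdot)$ refers to $\eta\to0$ at fixed $\epsilon$.

In each channel define $\varphi_{f,b}=\zeta_{f,b}\Psi(\xi)^*$. For $\varphi$ equal to $\varphi_{f,b}$ times one of $1,\mathsf v,E,E\mathsf v$, put
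\begin{equation}
\Psi_t[\varphi]=\int\varphi e^{-iEt}\Psi,\qquad\mathcal R_t[\varphi]=\int\varphi e^{-iEt}\mathcal R .
\end{equation}
We claim that
\begin{align}
\int_0^\infty\|\mathcal R_t\|^2dt&\leq C_\epsilon\eta\ell^2,\label{L2}\\
\int_0^\infty\|\mathcal R_t\|\,dt&\leq C_\epsilon\eta^{-2/5}\ell .\label{L1}
\end{align}

In the free channel we use the following estimate. If $x$ is summed with one gap held fixed, and $p$ is the pair of momenta at that gap, then
\begin{equation}
\int dt\sum_x\left|\int\phi\,e^{ik_P\cdot x-iEt}\right|^2\leq C\int\frac{|\phi|^2}{|\Delta_p|}\label{kato}
\end{equation}
for any function $\phi$. Plancherel's theorem in $x$ fixes all momenta except the relative momentum $\kappa$ of $p$. Plancherel's theorem in $t$ then gives Eq.~(\ref{kato}), since $E(\kappa)$ is at most two-to-one and $|\partial_\kappa E|=|\Delta_p|$.

Each term of Eq.~(\ref{res}) has two fixed gaps, carrying different pairs $p_1$ and $p_2$. We split its amplitude into pieces bounded by $C\mu_p$. For each piece we apply Eq.~(\ref{kato}) with one of $p_1,p_2$ that differs from $p$. Integrating first over a momentum of $p$ outside that pair gives a factor $C\eta$, and the remaining integral gives $C\ell^2$. This proves Eq.~(\ref{L2}).

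Next let $\partial_1,\partial_2$ be the derivatives along the relative momenta of $p_1,p_2$, normalized so that $\partial_jE=\Delta_{p_j}$. Acting on $e^{ik_P\cdot x}$, they produce only the fixed gaps. The vector field
\begin{equation}
\frac{\Delta_{p_1}\partial_1+\Delta_{p_2}\partial_2}{\Delta_{p_1}^2+\Delta_{p_2}^2}
\end{equation}
maps $E$ to one, and its denominator is at least $\delta^2$ on the support of $\zeta_f$. Repeated integration by parts, followed by Plancherel's theorem, gives $\|\mathcal R_t\|\leq C_n(h\delta t)^{-n}$ for every $n$. At $T=\eta^{-9/5}$ we have $h\delta T=\eta^{-1/20}$, so times $t>T$ contribute less than any power of $\eta$. For $t<T$, the Cauchy-Schwarz inequality and Eq.~(\ref{L2}) give $C\sqrt{T\eta}\,\ell$. This proves Eq.~(\ref{L1}).

In the bound channel, the $n$th $K$ derivative of $u_r$ is at most $C_{\epsilon,n}\eta^{-n}(1+r)^n(1-\epsilon)^r$. We can therefore estimate each $r$ separately and sum.

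Suppose a plane wave $k_m$ is close to a member of the bound pair. Plancherel's theorem leaves an integral over $K$ at fixed $K+k_m$, on a window of width $O(\eta)$. The derivative of its phase is at least $\epsilon t$ in modulus. Two integrations by parts bound the norm by $C_\epsilon\eta(1+\eta t)^{-2}$.

If instead two plane waves are close, we integrate by parts in their relative momentum. The $L^2$ norm over the $K$ window then gives $C_\epsilon\sqrt\eta\,(1+t)^{-2}$. These two bounds imply Eqs.~(\ref{L2}) and (\ref{L1}) in the bound channel as well.

\medskip\noindent\emph{Exact scattering states.} The residuals are supported on multiply occupied configurations, where $\|W^{-1}\|\leq\eta$. The corrected wave $B_t\varphi=\Psi_t[\varphi]-W^{-1}\mathcal R_t[\varphi]$ satisfies $(H-i\partial_t)B_t\varphi=Q_t$, where
\begin{equation}
Q_t=-H_1W^{-1}\mathcal R_t[\varphi]+W^{-1}\mathcal R_t[E\varphi].
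\end{equation}
The vector $Q_t$ is supported on the set $\mathcal C$ of configurations with some gap at most one. By Eqs.~(\ref{L2}) and (\ref{L1}),
\begin{align}
\Big(\int_0^\infty\|Q_t\|^2dt\Big)^{1/2}&\leq C_\epsilon\eta^{3/2}\ell,\nonumber\\
\int_0^\infty\|Q_t\|\,dt&\leq C_\epsilon\eta^{3/5}\ell.\label{Q}
\end{align}
Consequently the limit
\begin{equation}
\Omega\varphi=\lim_{t\to\infty}e^{iHt}B_t\varphi=B_0\varphi+i\int_0^\infty e^{iHt}Q_t\,dt\label{cook}
\end{equation}
exists, and $\|e^{-iHt}\Omega\varphi-B_t\varphi\|=o(\sqrt\eta)$ uniformly in $t\geq0$.

As $t\to\infty$ at fixed $U$, each plane wave and the bound pair move with their group velocities. These are distinct on the support of $\varphi$. In the free channel only the identity permutation, for which $A_P=1$, survives in the ordered sector, and all gaps diverge. In the bound channel each set of momenta contributes through one ordering, and exactly one gap stays finite. Hence $\Omega_f$ and $\Omega_b$ preserve inner products and have orthogonal ranges.

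The Dyson series in $H_1$ shows that the weight of $e^{-iHt}\psi$ at $|X|>v_*t$ is exponentially small, for a constant $v_*$ independent of $U$. We choose $v_*>\sup|\mathsf v|$. Let $F$ be the identity function truncated at $\pm v_*$, and put $\mathcal A_t=e^{iHt}F(X/t)e^{-iHt}$. Then $\|\mathcal A_t\|\leq v_*$ and $\mathcal D(t)-\langle\psi|\mathcal A_t\psi\rangle\to0$. The propagation with group velocities just described also gives
\begin{equation}
\mathcal A_t\Omega\varphi\to\Omega(\mathsf v\varphi).\label{vel}
\end{equation}

Now define $\Phi=\Omega_f\varphi_f+\Omega_b\varphi_b$ and $\varrho=\|\psi-\Phi\|$. Since $\|\varphi_b\|\leq C\sqrt\eta$,
\begin{equation}
\|1_{\mathcal C}e^{-iHt}\psi\|\leq\|1_{\mathcal C}B_t\varphi_f\|+\varrho+C\sqrt\eta .
\end{equation}
By Eqs.~(\ref{kato}) and (\ref{L2}), the first term on the right has $L^2$ norm $O(\ell)$ in time. We insert this bound into the overlap of Eq.~(\ref{cook}) with $\psi$ and use Eq.~(\ref{Q}). The correction $W^{-1}\mathcal R$ vanishes at $\xi$, so in either channel
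\begin{equation}
\langle\psi|\Omega\varphi\rangle=\int\varphi\,\Psi(\xi)+o(\eta)+\varrho\,o(\sqrt\eta).\label{ov}
\end{equation}

Let $I[G]$ be the sum over both channels of $\int G|\Psi(\xi)|^2$, without cutoffs. As $\Psi(\xi)$ is bounded, removing the cutoffs costs $O(\eta\sqrt\epsilon)+o(\eta)$. We apply Eq.~(\ref{ov}) to $\varrho^2=1-2\,\mathrm{Re}\langle\psi|\Phi\rangle+\|\Phi\|^2$ and absorb the term linear in $\varrho$. This gives
\begin{equation}
\varrho^2\leq2\,|1-I[1]|+C\eta\sqrt\epsilon+o(\eta).\label{rho}
\end{equation}
Similarly,
\begin{equation}
\langle\psi|\mathcal A_t\psi\rangle=2\,\mathrm{Re}\langle\psi|\mathcal A_t\Phi\rangle-\langle\Phi|\mathcal A_t\Phi\rangle+O(\varrho^2)
\end{equation}
uniformly in $t$. Eqs.~(\ref{vel}) and (\ref{ov}) then yield
\begin{equation}
\limsup_{t\to\infty}|\mathcal D(t)-I[\mathsf v]|\leq C\varrho^2+C\eta\sqrt\epsilon+o(\eta).\label{almost}
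\end{equation}

\medskip\noindent\emph{Reduction to pairs.} It remains to evaluate $I[1]$ and $I[\mathsf v]$. The function $|f(\xi)|^2$ is symmetric in the momenta, so we may integrate over the whole torus and divide by $N!$. Let $f^0$ be $f$ with all factors $s$ set to one, and let $f^p$ retain only the factor belonging to the pair $p$. Then
\begin{equation}
|f|^2=|f^0|^2+\sum_p\left(|f^p|^2-|f^0|^2\right)+O\Big(\sum_{p\neq p'}\mu_p\mu_{p'}\Big).
\end{equation}
The error integrates to $O(\eta^2\ell^2)$. The first term contributes $1$ to $I[1]$ and $0$ to $I[\mathsf v]$.

By symmetry all pairs $p$ contribute equally. The Laplace expansion writes $f^{\{1,2\}}$ in the form (\ref{bound}), with an exact two-body scattering state in place of $\beta_K$. We combine this term with the bound channel. We also add the deep branch, which costs $O(\eta^2)$ because the sites $\xi_i$ are distinct. The remaining contribution to $I[G]$ is then $\mathcal T[G]-\mathcal T_0[G]$, where
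\begin{equation}
\mathcal T[G]=\int\!d\alpha\int\!\frac{dk_3\cdots dk_N}{(N-2)!}\,G\,|\Psi_\alpha(\xi)|^2 .
\end{equation}
Here $\alpha$ runs over a complete normalized set of two-anyon eigenstates $\beta_\alpha$, and $\Psi_\alpha$ is Eq.~(\ref{bound}) with $\beta_\alpha$ in place of $\beta_K$. The quantity $\mathcal T_0$ is the same expression with free-fermion pair states.

If $G$ depends only on $k_3,\dots,k_N$, two-body completeness gives $\mathcal T=\mathcal T_0$. This covers $G=1$ and the velocities of the other $N-2$ particles. If $G$ is the total velocity of the pair, we use instead the orthogonality of the determinants $\mathcal S_{ij}(\xi)$. It gives $\mathcal T=\sum_{i<j}\mathcal D_{\xi_j-\xi_i}$ by Sec.~IV, while $\mathcal T_0=0$ by the symmetry $k\to-k$. Therefore
\begin{align}
I[1]&=1+O(\eta^2\ell^2),\nonumber\\
I[\mathsf v]&=\sum_{i<j}\mathcal D_{\xi_j-\xi_i}+O(\eta^2\ell^2).
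\end{align}
By Eq.~(\ref{large}), the last sum is $4M\sin\theta/U+O(\eta^2)$. We insert these values into Eqs.~(\ref{rho}) and (\ref{almost}), divide by $\eta$, and let first $\eta\to0$ and then $\epsilon\to0$. Restoring $J$ gives Eq.~(\ref{main}) and proves Theorem 3.

\section{CONCLUSIONS}

We have shown that the asymmetry found for two anyons in Ref.~\cite{Wang} occurs for every particle number and every mirror-symmetric Fock state, exactly when the statistics is fractional and at least one interaction is present. For two anyons, Eq.~(\ref{drift}) gives the long-time drift for all $\theta$, $U$ and $V$. For adjacent walkers with $V=0$, its direction is fixed by $U\sin\theta$ at every coupling.

For $N$ anyons with strong on-site interaction the displacement keeps growing linearly in time, and each initially adjacent pair adds $4J^2\sin\theta/U$ to the total velocity. A block of $N$ anyons thus has the center-of-mass velocity $4J^2(1-1/N)\sin\theta/U$ to leading order. Measuring this velocity requires only the density profile.

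Theorem 3 holds at fixed $N$ and $\theta$, and its error is not claimed to be uniform in either. It confines all limit points of $\mathcal D(t)$ without asserting that a limit exists for $N\geq3$. The many-body drift at intermediate coupling and the correlations in momentum space are not treated here.

\end{document}
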